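\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\frP}{\mathfrak{P}}

\begin{document}

\title[The non-unit conjecture for prime periods]
{The non-unit conjecture for Misiurewicz parameters: a short proof for prime periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Misiurewicz polynomial $G_{m,n}$ vanishes at the parameters $c$ for which
the critical point of $z^2+c$ has preperiod $m$ and period $n$.
Assuming irreducibility, Benedetto and Goksel showed that $G_{m,p}$ does not take
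a unit value at a root of $G_{m,n}$ when $n$ is a proper multiple of a prime $p\leq 1024$.
Their proof depends on computer calculations.
We give a short proof that needs none and applies to every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $f_c(z)=z^2+c$, and write $f_c^i$ for its $i$-th iterate.
The orbit of the critical point is described by the polynomials
\[ a_i=a_i(c):=f_c^i(0)\in\ZZ[c], \qquad i\geq 0. \]
Given $m\geq 2$ and $n\geq 1$, we call $c$ a \emph{Misiurewicz parameter of type $(m,n)$}
if this orbit enters a cycle of exact period $n$ after exactly $m$ steps.
These parameters are cut out by the monic polynomial $G_{m,n}\in\ZZ[c]$ given by
\begin{equation}
\label{eq:Gdef}
G_{m,n}:=\prod_{d|n}(a_{m+d-1}+a_{m-1})^{\mu(n/d)}\cdot
\begin{cases}
\prod_{d|n}a_d^{-\mu(n/d)} & \text{if } n\mid m-1,\\
1 & \text{otherwise.}
\end{cases}
\end{equation}
One expects $G_{m,n}$ to be irreducible over $\QQ$ (compare \cite[Remark~3.5]{Milnor}).
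This is known for $n\leq 3$; see \cite[Section~1]{BG2} for references.

In the analogy of Baker and DeMarco \cite{BD}, Misiurewicz parameters correspond to
singular moduli, and Li \cite{Li} has shown that no difference of singular moduli is a unit.
Benedetto and Goksel \cite{BG1,BG2} studied the dynamical side by evaluating one
Misiurewicz polynomial at a root of another. Their work left the following case open.

\begin{question}
\label{ques:unit}
Let $c_0$ be a root of $G_{m,n}$, and let $\ell$ be a proper divisor of $n$.
Can $G_{m,\ell}(c_0)$ be an algebraic unit?
\end{question}

They conjectured that it cannot \cite[Conjecture~1.3]{BG2}.
Assuming that $G_{m,\ell}$ and $G_{m,n}$ are irreducible, they proved this for
$\ell=1,2$ in \cite[Theorem~1.7]{BG2}, and for all primes $\ell\leq 1024$ in
\cite[Theorem~1.3]{BG3}. We give a simpler proof of the latter theorem, in a stronger form.

\begin{thm}
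\label{thm:main}
Let $m\geq 2$, let $p$ be any prime, and let $n=kp$ with $k\geq 2$.
Then $G_{m,n}$ has a root at which the value of $G_{m,p}$ is not an algebraic unit.
In particular, if $G_{m,n}$ is irreducible over $\QQ$, then $G_{m,p}(c_0)$ is a non-unit
for every root $c_0$ of $G_{m,n}$.
\end{thm}

We keep the strategy of \cite{BG2,BG3}, which is to show that the trace of a certain
multiplier polynomial has smaller $2$-adic valuation than all of its later coefficients.
In \cite{BG3}, the only earlier proof that we know of, the valuation of the trace is
computed with Magma for all odd primes $p\leq 1021$ and all $m\leq 10$,
and $27$ further polynomials are checked by machine.
Larger values of $m$ are reached through a relation between consecutive preperiods,
whose proof takes five lemmas.

Two observations replace this work.
First, the valuation of the trace need not be computed.
The trace is a positive multiple of $p$, and a simple bound on its \emph{size}
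leaves no room for too large a power of $2$.
Second, the relation between consecutive preperiods follows from one application of the
residue theorem, if it is applied on the curve of periodic points rather than on the $c$-line.

The paper is organized as follows.
Section~\ref{sec:prelim} fixes notation and gives short proofs of the three facts we need
from earlier work, so that no result of \cite{BG1,BG2,BG3} is assumed.
In Section~\ref{sec:trace} we bound the valuation of the trace from above,
and in Section~\ref{sec:square} we bound the valuations of the other coefficients from below.
Section~\ref{sec:mainproof} compares the two bounds and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}
Throughout, $p$ is a fixed prime, $m\geq 2$, and
\[ N:=2^{m-2}=\deg a_{m-1}. \]
We write $\Zbar$ for the ring of algebraic integers, $\Phi_k$ for the $k$-th cyclotomic
polynomial, and $v$ for the $2$-adic valuation on $\ZZ$, with $v(0)=\infty$.
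Roots are always counted with multiplicity. As in \cite{BG3}, $T(g,h)$ denotes the sum of
the values of $g$ at the roots of $h$.
Since $a_{i+d}=f_c^i(a_d)\equiv a_i\pmod{a_d}$, we have $a_d\mid a_{jd}$ in $\ZZ[c]$
for all $d,j\geq 1$.

Recall that the dynatomic polynomial
\[ \Psi_n(c,z):=\prod_{d|n}\big(f_c^d(z)-z\big)^{\mu(n/d)} \]
belongs to $\ZZ[c,z]$ and is monic in $z$; see \cite[Sections~4.1 and~4.2]{Sil}.
The first product in \eqref{eq:Gdef} is $\Psi_n(c,-a_{m-1})$.
Let $u(c,z):=\prod_{i=0}^{p-1}f_c^i(z)$, and put
\begin{align*}
F_m&:=\Psi_p(c,-a_{m-1})=\frac{a_{m+p-1}+a_{m-1}}{a_m+a_{m-1}},\\
u_m&:=u(c,-a_{m-1})=-a_{m-1}a_m\cdots a_{m+p-2}.
\end{align*}
Then $F_m\in\ZZ[c]$ is monic. If $\alpha$ is one of its roots, then $-a_{m-1}(\alpha)$ is a
fixed point of $f_\alpha^p$ with multiplier $\lambda(\alpha):=2^pu_m(\alpha)$.

\begin{defin}
\label{def:E}
We define integers $e_{m,r}$ by
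\[ E_m(t):=\prod_{F_m(\alpha)=0}\big(1+u_m(\alpha)t\big)=1+\sum_{r\geq 1}e_{m,r}t^r. \]
\end{defin}

The \emph{multiplier polynomial} $P_{m,p}(x)$ of \cite{BG2} is the product of
$x-\lambda(\alpha)$ over the roots of $G_{m,p}$.
The quotient $F_m/G_{m,p}$ divides $a_p$, and $a_p$ divides $u_m$ because one of the indices
$m-1,\ldots,m+p-2$ is a multiple of $p$.
The extra roots of $F_m$ therefore do not affect $E_m$, and the successive coefficients of
$P_{m,p}$ are the numbers $(-2^p)^re_{m,r}$. In particular, its trace is $2^pe_{m,1}$.

Our first lemma is a case of \cite[Proposition~2.5]{BG3}, which rests on \cite[Theorem~1.3]{Gok}.

\begin{lemma}
\label{lem:even}
The integer $e_{m,r}$ is even for every $r\geq 1$.
\end{lemma}

\begin{proof}
For $i\geq 1$ we have $a_{i+p}+a_i\equiv(a_{i+p-1}+a_{i-1})^2\pmod 2$, and so
$a_{m+p-1}+a_{m-1}\equiv a_p^{2N}\pmod 2$.
Thus, at each root $\alpha$ of $F_m$, both $a_p(\alpha)$ and its multiple $u_m(\alpha)$
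lie in every prime of $\Zbar$ above $2$.
\end{proof}

The link between Question~\ref{ques:unit} and multipliers is the following identity,
found in the proof of \cite[Proposition~4.4]{BG2}; compare also \cite[Theorem~2.2]{MV}.

\begin{lemma}
\label{lem:link}
Let $n=kp$ with $k\geq 2$, and let $\alpha$ be a root of $F_m$.
Then $\Psi_n(\alpha,-a_{m-1}(\alpha))$ equals $\Phi_k(\lambda(\alpha))$ times a unit of $\Zbar$.
\end{lemma}

\begin{proof}
Write $f=f_\alpha$, $\beta=-a_{m-1}(\alpha)$, and $\lambda=\lambda(\alpha)$.
The derivative of $f^{jp}(z)-z$ at its root $\beta$ is $\lambda^j-1$,
which is nonzero because $\lambda\in2\Zbar$.
In particular, $\beta$ is a simple root of $f^p(z)-z=(f(z)-z)\Psi_p(\alpha,z)$.
As $\Psi_p(\alpha,\beta)=0$, it follows that $f(\beta)\neq\beta$.

Now let $z\to\beta$ in the product defining $\Psi_n(\alpha,z)$.
Since $\sum_{j|k}\mu(k/j)=0$, the factors with $d=jp$ together contribute
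\[ \prod_{j|k}(\lambda^j-1)^{\mu(k/j)}=\Phi_k(\lambda). \]
If $p\nmid d$, choose $d'\geq 1$ with $dd'\equiv 1\pmod p$.
Then $f(\beta)-\beta$ divides $f^d(\beta)-\beta$ in $\Zbar$, and the latter divides
$f^{dd'}(\beta)-\beta=f(\beta)-\beta$.
So each remaining term $f^d(\beta)-\beta$ is a unit multiple of $f(\beta)-\beta$.
Their exponents add up to $\sum_{d|n}\mu(n/d)-\sum_{j|k}\mu(k/j)=0$,
and hence together they contribute a unit.
\end{proof}

Lastly, we need the case of \cite[Theorem~6.2]{BG2} that concerns the prime $2$.

\begin{lemma}
\label{lem:cyclo}
Suppose that $Q\in\ZZ[t]$ satisfies $Q\equiv 1+2^st\pmod{2^{s+1}}$ for some $s\geq 2$.
Then $Q(\zeta)$ is a non-unit for every root of unity $\zeta$.
\end{lemma}

\begin{proof}
Suppose that $Q(\zeta)$ is a unit. Then $\eta=Q(\zeta)/Q(\zeta^{-1})$ lies in $1+4\Zbar$,
and all its conjugates have absolute value $1$.
The algebraic integer $(\eta-1)/4$ thus has norm of absolute value less than $1$, so $\eta=1$.
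The congruence for $Q$ now shows that $(\zeta-\zeta^{-1})/2\in\Zbar$.
All conjugates of this number lie in the closed unit disk, so it is zero or has absolute
value $1$. That is, $\zeta\in\{\pm1,\pm i\}$.
Then $Q(\zeta)$ is a unit of $\ZZ[i]$ congruent to $1$ modulo $4$, so $Q(\zeta)=1$.
This contradicts $Q(\zeta)\equiv1+2^s\zeta\pmod{2^{s+1}}$.
\end{proof}

\section{A trace bound for multiplier polynomials}
\label{sec:trace}

The next result takes the place of the trace computations in \cite{BG3}.

\begin{thm}
\label{thm:upper}
For every $m\geq 2$, we have $e_{m,1}\neq 0$ and
\[ 2^{v(e_{m,1})}<2^p\max\{2,N/p\}. \]
\end{thm}

We need two lemmas. A point $z$ is fixed by $f_c$ exactly when $c=z-z^2$, so we set
\[ A_j(z):=a_j(z-z^2)\in\ZZ[z]. \]
For $j\geq 2$, this polynomial is monic of degree $2^j$.
For a polynomial $A(z)$, let $S_r(A)$ be the sum of the $r$-th powers of its roots.
The first lemma is the trace formula of \cite[Theorem~2.10 and Remark~2.11]{BG3}
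in the variable $z$, and its proof is a condensed form of the one given there.

\begin{lemma}
\label{lem:trace}
We have $e_{2,1}=2^p-2$, and for $m\geq 3$,
\[ e_{m,1}=(2^p-1)N-S_p(A_{m-1}+z). \]
\end{lemma}

\begin{proof}
Let $B=a_{m+p-1}+a_{m-1}$, which is monic of degree $2^pN$. By the definition of $F_m$,
\[ e_{m,1}=T(u_m,B)-T(u_m,a_m+a_{m-1}). \]
The first term is the sum of the finite residues of $u_mB'/B$.
It is therefore the coefficient of $c^{2^pN-1}$ in the remainder of $u_mB'$ modulo $B$.
Write $B=y^2+g$ and $u_m=-wy$, where $y=a_{m+p-2}$, $g=a_{m-1}+c$, and
$w=a_{m-1}\cdots a_{m+p-3}$. Then
\[ u_mB'=-w(2y'y^2+yg')\equiv w(2y'g-yg')\pmod B. \]
Here $y$ and $w$ are monic of degrees $2^{p-1}N$ and $(2^{p-1}-1)N$,
while $g$ has leading term $\kappa c^N$, with $\kappa=2$ if $m=2$ and $\kappa=1$ otherwise.
So the right side has leading term $\kappa(2^p-1)Nc^{2^pN-1}$, and
$T(u_m,B)=\kappa(2^p-1)N$.

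The second term is the trace of $u_m$ in the $\QQ$-algebra
\[ \frac{\QQ[c]}{(a_m+a_{m-1})}\cong
\frac{\QQ[c,z]}{(f_c(z)-z,\ a_{m-1}+z)}\cong
\frac{\QQ[z]}{(A_{m-1}+z)}. \]
In this algebra $u_m=u(c,z)=z^p$, so that trace is $S_p(A_{m-1}+z)$.
For $m=2$ it equals $2^p$, since $A_1+z=z(2-z)$.
\end{proof}

The second lemma exploits a sign pattern in the recursion for $a_j$.
A related positivity is familiar from the realization of the polynomials $a_j(-x)/x$ as
characteristic polynomials of nonnegative matrices \cite{CCCJL}.

\begin{lemma}
\label{lem:sums}
Let $j\geq 2$ and $r\geq 1$. Then:
\begin{enumerate}
\item[(a)] $|S_r(A_j+z)|\leq 2^{j+r-2}$;
\item[(b)] $S_r(A_j+z)\geq 0$ if $r\leq 2^j-2$;
\item[(c)] $S_r(A_j+z)=2^{j+r-2}$ if $r\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a monic polynomial $A$, consider the formal power series
\[ L(A):=\log\frac{z^{\deg A}}{A}=\sum_{r\geq 1}\frac{S_r(A)}{r}\,z^{-r}. \]
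Call a power series in $z^{-1}$ \emph{positive} if its constant term is zero and all its
coefficients are nonnegative.
Put $x=z^2-z$, so that $A_1=-x$ and $A_{i+1}=A_i^2(1-y_i)$, where $y_i=x/A_i^2$. Since
\[ y_1=\frac1x=z^{-2}+z^{-3}+\cdots
\qquad\text{and}\qquad
y_{i+1}=\frac{y_1\,y_i^2}{(1-y_i)^2}, \]
every $y_i$ is positive. From
\[ L(A_1^2)=-2\log(1-z^{-1})
\qquad\text{and}\qquad
L(A_{i+1})=L(A_i^2)-\log(1-y_i), \]
we see by induction that $L(A_j)$ is positive.
Hence so is $z/A_j=z^{1-2^j}\exp L(A_j)$. Comparing coefficients in the two series
\[ L(A_j\pm z)=L(A_j)+\sum_{i\geq 1}\frac{(\mp1)^i}{i}\Big(\frac{z}{A_j}\Big)^i \]
now gives
\begin{equation}
\label{eq:major}
\begin{aligned}
|S_r(A_j+z)|&\leq S_r(A_j-z) &&\text{for all } r\geq 1,\\
S_r(A_j+z)&=S_r(A_j-z) &&\text{for } r\leq 2^j-2.
\end{aligned}
\end{equation}
This proves (b). Next, $A_{j+1}-z=(A_j-z)(A_j+z)$, so \eqref{eq:major} yields
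\[ S_r(A_{j+1}-z)\leq 2S_r(A_j-z), \]
with equality if $r\leq 2$. Starting from $A_2-z=z^3(z-2)$, we obtain
$S_r(A_j-z)\leq 2^{j-2}\cdot 2^r$, again with equality if $r\leq 2$.
Parts (a) and (c) follow from this and \eqref{eq:major}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $m=2$, then $v(e_{2,1})=1$ by Lemma~\ref{lem:trace}, and we are done.
Let $m\geq 3$ and abbreviate $S_r=S_r(A_{m-1}+z)$, so that $e_{m,1}=(2^p-1)N-S_p$.
By Lemma~\ref{lem:sums} with $j=m-1$, that is, with $2^j=2N$, we have
\[ S_1=N,\qquad S_2=2N,\qquad |S_p|\leq 2^{p-1}N,\qquad
\text{and}\quad S_p\geq 0 \text{ if } N>p. \]
For $p=2$ this gives $e_{m,1}=N$, which satisfies the desired bound.

Now let $p$ be odd. We always have $0<e_{m,1}<2^{p+1}N$, and if $N>p$ we have $e_{m,1}<2^pN$.
Using the first bound when $N\leq p$ and the second otherwise, we find that
\[ 0<\frac{e_{m,1}}{p}<2^p\max\{2,N/p\}. \]
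The roots of $A_{m-1}+z$ are algebraic integers, so $S_p\equiv S_1^p\equiv N\pmod p$.
Therefore $e_{m,1}\equiv(2^p-2)N\equiv0\pmod p$.
Thus $e_{m,1}/p$ is a positive integer, and it is divisible by $2^{v(e_{m,1})}$
because $p$ is odd. The theorem follows.
\end{proof}

\section{A squaring relation for multiplier polynomials}
\label{sec:square}

We turn to the later coefficients.

\begin{thm}
\label{thm:lower}
For all $m\geq 2$ and $r\geq 2$, we have
\[ 2^{v(e_{m,r})}\geq\max\Big\{2,\frac{N}{p(r-1)}\Big\}. \]
\end{thm}

The reason is that $E_{m+1}$ and $E_m^2$ begin with the same terms.
Benedetto and Goksel discovered this relation, in a slightly smaller range
\cite[Theorem~3.1]{BG3}. We prove it by a different method.

\begin{lemma}
\label{lem:square}
If $pr\leq 2N-2$, then $E_{m+1}\equiv E_m^2\pmod{t^{r+1}}$.
\end{lemma}

\begin{proof}
By Newton's identities, it is enough to show that
\begin{equation}
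\label{eq:double}
T(u_{m+1}^j,F_{m+1})-2\,T(u_m^j,F_m)=0\qquad\text{for } 1\leq j\leq r.
\end{equation}
The complex plane curve $\Psi_p(c,z)=0$ is reduced, because $\Psi_p$ is monic in $z$ and
$\Psi_p(0,z)$ divides $z^{2^p}-z$.
Let $X$ be the disjoint union of the smooth projective models of its components.
On $X$, consider the meromorphic differential
\[ \omega=u^j\,\frac{d\phi}{\phi},\qquad\text{where}\quad
\phi=\frac{a_m+z}{(a_{m-1}+z)^2}. \]

Wherever $c$ is finite, $z$ and $u$ are holomorphic.
The total order of vanishing of $a_{m-1}+z$ at the points of $X$ above
$(\alpha,-a_{m-1}(\alpha))$ is the intersection number of the curves $\Psi_p=0$ and
$z=-a_{m-1}(c)$ there, which is the multiplicity of $\alpha$ as a root of $F_m$.
At those points $u=u_m(\alpha)$. The same holds with $m+1$ in place of $m$.
Hence the residues of $\omega$ at the points where $c$ is finite add up to the left side of
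\eqref{eq:double}. By the residue theorem, it remains to check that $\omega$ is holomorphic
at the poles of $c$.

If $\rho$ is the largest absolute value in a cycle of $f_c$, then $\rho^2\leq\rho+|c|$.
Near a pole of $c$ we therefore have $z=O(|c|^{1/2})$ and $u=O(|c|^{p/2})$, and so
\[ \phi-1=\frac{c+z-z^2-2za_{m-1}}{(a_{m-1}+z)^2}=O\big(|c|^{1/2-N}\big). \]
Since $pj\leq 2N-2$, the function $u^j(\phi-1)$ vanishes at the pole, and $\phi=1$ there.
Differentiating $\phi-1$ in a local coordinate lowers its order by one.
Thus $\omega$ is holomorphic at that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $r\geq 2$, and let $N_0=2^{m_0-2}$ be the power of $2$ with
\[ p(r-1)<N_0\leq 2p(r-1). \]
For $m\leq m_0$, the maximum in the theorem is $2$, and Lemma~\ref{lem:even} suffices.

For $m\geq m_0$, we have $pr\leq 2p(r-1)\leq 2N-2$, so Lemma~\ref{lem:square} gives
$E_{m+1}=E_m^2$ in the ring $\ZZ[t]/(t^{r+1})$.
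We have $E_{m_0}\equiv1\pmod 2$ by Lemma~\ref{lem:even}, and for $s\geq 1$ the square of an
element congruent to $1$ modulo $2^s$ is congruent to $1$ modulo $2^{s+1}$.
By induction on $m\geq m_0$, then, $e_{m,r}$ is divisible by $2^{1+m-m_0}=2N/N_0$.
This number is at least $2$ and at least $N/(p(r-1))$.
\end{proof}

\section{Proving $2$-specialness and the main theorem}
\label{sec:mainproof}

In the terminology of \cite[Definition~6.1]{BG2}, the next result says that $P_{m,p}$ is
$2$-special for all $m\geq2$ and all primes $p$.

\begin{thm}
\label{thm:special}
Let $s=p+v(e_{m,1})$, and let
\[ Q(t):=E_m(-2^pt)=\prod_{F_m(\alpha)=0}\big(1-\lambda(\alpha)t\big). \]
Then $2\leq s<\infty$ and $Q\equiv 1+2^st\pmod{2^{s+1}}$.
\end{thm}

\begin{proof}
The coefficient of $t$ has valuation $s\geq p\geq 2$, and $s$ is finite by
Theorem~\ref{thm:upper}. For $r\geq 2$ we have $2^{p(r-2)}\geq r-1$, so
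Theorems~\ref{thm:lower} and~\ref{thm:upper} give
\[ 2^{pr+v(e_{m,r})}\geq 2^{2p}\max\{2,N/p\}>2^{p+v(e_{m,1})}=2^s. \]
Thus the coefficient of $t^r$ is divisible by $2^{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta$ be a primitive $k$-th root of unity.
By Theorem~\ref{thm:special} and Lemma~\ref{lem:cyclo}, $Q(\zeta)$ is not a unit.
So there are a root $\alpha$ of $F_m$ and a maximal ideal $\frP$ of $\Zbar$ such that
$\lambda(\alpha)\equiv\zeta^{-1}\pmod{\frP}$.
Then $\Phi_k(\lambda(\alpha))\in\frP$, and Lemma~\ref{lem:link} gives
\[ \Psi_n\big(\alpha,-a_{m-1}(\alpha)\big)\in\frP,
\qquad\text{while}\qquad
\Psi_p\big(\alpha,-a_{m-1}(\alpha)\big)=0. \]

For each $d\geq 1$, the number $a_d(\alpha)$ divides $a_{dm}(\alpha)$.
The latter is a point of the cycle through $-a_{m-1}(\alpha)$, so it divides
$\lambda(\alpha)$. Since $\lambda(\alpha)\notin\frP$, no $a_d(\alpha)$ lies in $\frP$.
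It now follows from \eqref{eq:Gdef} that $G_{m,n}(\alpha)\in\frP$ and $G_{m,p}(\alpha)=0$.

As $G_{m,n}$ is monic, it has a root $c_1\equiv\alpha\pmod{\frP}$. Then
\[ G_{m,p}(c_1)\equiv G_{m,p}(\alpha)=0\pmod{\frP}, \]
so $G_{m,p}(c_1)$ is not a unit.
If $G_{m,n}$ is irreducible and $c_0$ is any of its roots, then $G_{m,p}(c_0)$ is a
Galois conjugate of $G_{m,p}(c_1)$, and hence is not a unit either.
\end{proof}

\begin{remark}
The proof also shows, with no irreducibility hypothesis, that $G_{m,n}$ and $G_{m,p}$ have
roots $c_1$ and $\alpha$ whose difference is not a unit.
It does not answer Question~\ref{ques:unit} for composite $\ell$.
In that case the trace formula involves cycles of intermediate periods,
which Lemma~\ref{lem:sums} does not control.
\end{remark}

\end{document}
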